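\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\mA}{\mathbb A}
\newcommand{\mF}{\mathbb F}
\newcommand{\mG}{\mathbb G}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\gen}{\mathrm{gen}}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{eg}[prop]{Example}
\numberwithin{equation}{section}

\title[The fundamental group of period domains]{The fundamental group of period domains over finite and local fields}
\author{Claude}
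\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We extend Orlik's theorem on the fundamental group of period domains from finite fields to all non-archimedean local fields. Over a $p$-adic field we allow an arbitrary isocrystal, and we also treat the admissible locus of every local Shimura datum.
\end{abstract}
\maketitle

\section{Introduction}

A theorem of Orlik \cite{O}, answering a question of Rapoport \cite{R}, says that the period domain of a simple group over a finite field is either simply connected or has the fundamental group of a Drinfeld space. Here we remove the hypothesis that the ground field is finite. Over a $p$-adic field, period domains also depend on an isocrystal, and they come in two versions, the weakly admissible and the admissible locus. We treat both versions for every isocrystal.

Let $k$ be a finite field or a non-archimedean local field, and let $C$ be its algebraic closure, completed in the second case. Let $G$ be a connected reductive group over $k$, let $\N=\{\nu\}$ be a conjugacy class of $\mQ$-1-PS of $G_C$, and let $\F$ be the associated flag variety over $C$. If $k$ is $p$-adic, that is, finite over $\mQ_p$, we also fix $b\in G(\breve k)$ and denote by $J$ the automorphism group of the corresponding $G$-isocrystal. Otherwise we put $b=1$ and $J=G$.

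These data define the \emph{period domain} $\F^{ss}\subset\F$, cf.\ \cite{RZ}, \cite{DOR} and (\ref{ss}) below. For $p$-adic $k$ it is the weakly admissible locus of the adjoint datum. We assume that it is non-empty, which is automatic if $b$ is basic. If $k$ is local, we regard all varieties as Berkovich spaces, and $\F^{ss}$ is an open subset of $\F$. By $\pi_1$ we mean the profinite group that classifies finite \'etale coverings over $C$. The Drinfeld space $\Omega^{(n)}_{k'}$ is the complement of the $k'$-rational hyperplanes in $\mP^{n-1}_C$.

\begin{mainthm}\label{T1}
Let $k$ be finite or local, let $G$ be $k$-simple adjoint, and let $b$ be basic. Then $\pi_1(\F^{ss})=\{1\}$, with the following exception. Suppose that $J=\Res_{k'/k}\PGL_n$, and write $\nu=(\nu_1,\dots,\nu_t)$, where $t=[k':k]$ and $\nu_j=(x_1^{[j]}\ge\dots\ge x_n^{[j]})$ has sum zero. If for some $j$
\[
x_2^{[j]}+\sum\nolimits_{l\ne j}x_1^{[l]}<0\qquad\text{or}\qquad x_{n-1}^{[j]}+\sum\nolimits_{l\ne j}x_n^{[l]}>0,
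\]
then $\pi_1(\F^{ss})=\pi_1(\Omega^{(n)}_{k'})$.
\end{mainthm}

For finite $k$ this is \cite[Theorem 1]{O}. When $b$ is not basic, new groups appear.

\begin{mainthm}\label{T2}
Let $k$ be $p$-adic, and let $G,\N,b$ be arbitrary. There is a surjective morphism
\[
\F^{ss}\longrightarrow\Omega=\mG_m^r\times\Omega^{(n_1)}_{k_1}\times\dots\times\Omega^{(n_s)}_{k_s}
\]
which induces an isomorphism on $\pi_1$. The space $\Omega$ is given explicitly by (\ref{Sigma}) and (\ref{Omega}), in terms of linear inequalities between $\nu$ and the Newton point of $b$. In particular $\F^{ss}$ is simply connected if and only if $\Omega$ is a point.
\end{mainthm}

Now let $(G,\N,b)$ be a local Shimura datum \cite{RV}. Thus $k$ is $p$-adic, $\nu$ is minuscule and $b\in B(G,\N)$. The \emph{admissible locus} $\F^a\subset\F^{ss}$ is the image of the period map of the local Shimura variety. In general it is smaller than $\F^{ss}$, and its complement is not a union of subvarieties, cf.\ \cite{H}, \cite{CFS}.

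\begin{mainthm}\label{T3}
There is an explicit local Shimura datum for an anisotropic adjoint group $H$, with admissible locus $\F^a_H$, and a surjective morphism $\F^a\to\F^a_H$ which induces an isomorphism on $\pi_1$. The group $\pi_1(\F^a)$ is trivial if $H=\{1\}$, and infinite otherwise. Moreover:

\smallskip
(i) If $G$ is quasi-split, then $\F^a$ is simply connected for every $b$.

\smallskip
(ii) If $b$ is basic, then $H$ is the product of the anisotropic simple factors of $G_{\rm ad}$ on which $\nu$ is non-trivial.
\end{mainthm}

The group $H$ is obtained from Definition \ref{exc}. As in \cite{O}, we do not describe the fundamental groups of the model spaces $\Omega$ and $\F^a_H$ any further. Nor do we consider coverings of infinite degree.

The closest earlier results over local fields that we know concern cohomology \cite{DOR} and connectedness. Gleason and Louren\c co \cite{GL} proved Hartl's conjecture that $\F^a$ is geometrically connected. Our plan is that of \cite{O}: find the divisors in the complement, and discard the rest by purity. However, the Zariski--Nagata theorem does not apply to the closed sets that occur here. Section 2 provides a substitute, based on chains of projective lines. In Section 3 a convexity argument finds the divisors for all groups and isocrystals at once. Section 4 treats the admissible locus. It refines the passage through Levi subgroups used in \cite{GL} and the dimension count of \cite[\S5]{CFS}.

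\section{Some preparations}

We first recall the description of $\F^{ss}$ by the Hilbert--Mumford criterion, and then prove a purity statement.

All our spaces depend only on the adjoint datum, so we assume that $G$ is adjoint. We also replace $G$ by its quasi-split inner form, keeping $J$ as it is. For $p$-adic $k$ this amounts to twisting by a basic element, which changes neither $\F^{ss}$ nor $\F^a$, cf.\ \cite[III.4]{FS}.

Fix a maximal torus and a Borel subgroup $T\subset B$ over $k$, with Weyl group $W$ and simple roots $\Delta$. We identify rational characters and cocharacters of $T$ by an inner product invariant under $W$ and under the Galois group $\Gamma$ of $k$. Put $V=X_*(T)_\mQ^\Gamma$. We choose $\nu\in X_*(T)_\mQ$ and the Newton point $\chi\in V$ of $b$ to be \emph{antidominant}. If $[\nu]\in\F$ is the point given by $\nu$, then $B[\nu]$ is the big cell. We have $\chi=0$ if and only if $b$ is basic.

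The centralizer $M$ of $\chi$ is a standard Levi subgroup, and $J$ is an inner form of $M$. We identify $J_C$ with $M_C$ so that a maximal split torus $S$ of $J$ becomes the split centre of a standard Levi subgroup $M_0\subset M$. Thus $X_*(S)_\mQ$ consists of the elements of $V$ orthogonal to the roots of $M_0$. For $\lambda\in X_*(S)_\mQ$, with parabolic subgroup $P(\lambda)$, let $Y_\lambda$ be the union of the orbits $P(\lambda)w[\nu]$ with $w\in W$ and $(\lambda,w\nu)>(\lambda,\chi)$. This is a closed subvariety, and
\begin{equation}\label{ss}
\F^{ss}=\F\setminus\bigcup\nolimits_{\lambda}\bigcup\nolimits_{g\in J(k)}gY_\lambda .
\end{equation}
For finite and $p$-adic fields this is Totaro's theorem, cf.\ \cite{To}, \cite[\S2]{O}, \cite[Theorem 9.7.3]{DOR}. For local fields of positive characteristic we take it as the definition. The set is open, because there are only finitely many $Y_\lambda$, each with a cocompact stabilizer in $J(k)$.

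Let $\Delta_k$ be the set of $\Gamma$-orbits in $\Delta$, and let $\Delta_L\subset\Delta_k$ be the subset belonging to a standard Levi subgroup $L$. For $i\in\Delta_k$ let $\omega_i=\sum_{\beta\in i}\omega_\beta$ be the sum of the fundamental weights. Put $a_i=\sum_{\beta\in i}\beta$ if the roots in $i$ are orthogonal, and $a_i=2\sum_{\beta\in i}\beta$ otherwise. The $a_i$ are the simple roots of a reduced root system in $V$, with fundamental weights $\omega_i$ and Weyl group $W_k=W^\Gamma$. Non-emptiness of $\F^{ss}$ means \cite[Prop.~3.1]{RV} that
\begin{equation}\label{delta}
\delta_i:=(\omega_i,\chi-\nu)\ge0\qquad\text{for all }i\in\Delta_k .
\end{equation}

For the rest of this section $k$ is local. For an extension $K'/K$ of valued fields, let $d(K'/K)$ be the sum of the transcendence degree of the residue extension and the rational rank of $|K'^\times|/|K^\times|$. This number is additive in towers. For a point $x$ of a $K$-analytic space put $d_K(x)=d(\mathcal H(x)/K)$. The dimension of the space is the maximum of $d_K$, cf.\ \cite[\S1.4]{Du}.

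Smooth spaces are assumed to be separated, equidimensional and without boundary. If $X$ is smooth over $K$, put $\codim x=\dim X-d_K(x)$, and call $x$ \emph{generic} if $\codim x=0$. The set $X^\gen$ of generic points is dense. For a smooth morphism, $\codim x$ is the codimension of the image of $x$ plus the codimension of $x$ in its fibre. An open subset is called \emph{big} if it contains all points of codimension $\le1$. A statement related to the next lemma can be found in \cite[\S5]{CL}.

\begin{lemma}\label{conn}
If $X$ is smooth and connected, then $X^\gen$ is connected. Hence every open $U\supset X^\gen$ is connected, and $\pi_1(U)\to\pi_1(X)$ is surjective.
\end{lemma}

\begin{proof}
A connected smooth curve is arcwise connected, and its non-generic points (types 1 and 4) are never interior points of an arc. This settles dimension one, and we proceed by induction. By density it suffices to show that every point has an open neighbourhood whose generic points form a connected set. \'Etale maps are open and preserve $d$. So by \cite[Theorem 3.7.2]{B} we may assume that there is a smooth surjection $X\to Z$ onto a connected smooth space, with geometrically connected fibres of dimension one. It is open \cite[Cor.~3.7.4]{B}, and the generic points of each fibre are dense in it. Hence $X^\gen\to Z^\gen$ is an open surjection with connected fibres, and $X^\gen$ is connected. For the last assertion, apply this to the connected finite \'etale coverings of $X$.
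\end{proof}

\begin{lemma}\label{desc}
Let $q:X\to Z$ be a locally trivial fibration over a smooth $C$-analytic space. Assume that the fibre $F$ is a flag variety, or that $F=\mA^1$ and ${\rm char}\,k=0$. Let $U\subset X$ be open and contain $q^{-1}(Z^\gen)$. Then $q^*$ is an equivalence between the finite \'etale coverings of $q(U)$ and those of $U$.
\end{lemma}

\begin{proof}
Over any complete algebraically closed extension of $C$, the space $F$ is simply connected. This follows from GAGA and \cite[XI, Cor.~1.2]{SGA1} for flag varieties, and from the Riemann existence theorem \cite{L} for $\mA^1$.

We may assume $Z=q(U)$. If $Z'\to Z$ is \'etale and $Z'$ is connected, then $U\times_ZZ'$ is connected by Lemma \ref{conn}. Hence $q^*$ is fully faithful after every \'etale base change. By descent, it remains to show that a covering $Y\to U$ of degree $n$ becomes trivial \'etale locally on $Z$. So we may assume that $Z$ is connected, that $X=Z\times F$, that there is a section $e:Z\to U$, and that $e^*Y=Z\times\{1,\dots,n\}$.

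For $z\in Z^\gen$ the covering $Y_z\to F_{\mathcal H(z)}$ is geometrically trivial and splits over $e(z)$. So it is trivial, and its sheets are numbered. We claim that the resulting function $c:\bigcup_{z\in Z^\gen}Y_z\to\{1,\dots,n\}$ is locally constant.

Fix $y\in Y_z$. Put $E=F$ if $F$ is a flag variety. Otherwise let $E$ be a closed disc so large that $Z\times E$ is a neighbourhood of $e(z)$ and of the image of $y$. The $n$ sheets over $E_{\mathcal H(z)}$ are compact, so they have disjoint open neighbourhoods $O_1,\dots,O_n$ in $Y$. Since $E$ is compact, $z$ has a neighbourhood $Z'$ with the following properties: $e(Z')\subset Z'\times E\subset U$; the $O_j$ cover $Y|_{Z'\times E}$; and the $j$-th section of $e^*Y$ over $Z'$ lies in $O_j$. For generic $z'\in Z'$, the $j$-th sheet over $E_{\mathcal H(z')}$ is connected and meets $O_j$, so it lies in $O_j$. This proves the claim.

Thus $Y^\gen$ has at least $n$ connected components. By Lemma \ref{conn} the same is true of $Y$, so $Y$ is trivial.
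\end{proof}

\begin{prop}\label{purity}
Let $Z$ be smooth and connected, and let $q:X\to Z$ be one of the following:

(a) a locally trivial fibration with fibre $\mA^e$, where ${\rm char}\,k=0$;

(b) the restriction of a projection of flag varieties $G_C/P\to G_C/Q$ to an open subset $Z\subset G_C/Q$.

\noindent If $U\subset X$ is big, then $\pi_1(U)\to\pi_1(q(U))$ is an isomorphism.
\end{prop}

\begin{proof}
(a) That $q^*$ is an equivalence can be checked locally on $Z$, so let $X=Z\times\mA^e$. If $e=1$, all points above $Z^\gen$ have codimension $\le1$, and Lemma \ref{desc} applies. Moreover $q(U)$ is again big, since a generic point of the fibre over $z$ has the same codimension as $z$. We conclude by induction on $e$.

(b) By Lemma \ref{desc} we may pull $U$ back to the full flag variety, and so assume that $P=B$. Each simple reflection $s$ in the Weyl group of $Q$ defines a $\mP^1$-bundle $q_s:X\to X_s$ over $Z$. Lemma \ref{desc} applies to the big subsets $U$ and $q_s^{-1}q_s(U)$, which have the same image in $X_s$. So their inclusion induces an isomorphism on $\pi_1$. Repeat this enlargement along a reduced expression $s_1\cdots s_N$ of the longest element of the Weyl group of $Q$. As $Q$ is the product of the minimal parabolic subgroups belonging to $s_1,\dots,s_N$, the result is $q^{-1}q(U)$. A final application of Lemma \ref{desc} identifies its fundamental group with $\pi_1(q(U))$.
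\end{proof}

\section{The proof of Theorems \ref{T1} and \ref{T2}}

For $\lambda\in V$ let $\lambda^+$ be its dominant $W_k$-conjugate, and put
\[
f(\lambda)=(\lambda,\chi)-(\lambda^+,\nu).
\]
This function is linear on each Weyl chamber. As $\chi$ is antidominant, (\ref{delta}) gives $f(\lambda)\ge(\lambda^+,\chi-\nu)\ge0$. For a simple root $\beta$ in the orbit $i$, put $n_\beta=-(\beta,\nu)\ge0$ and
\begin{equation}\label{Sigma}
\Sigma_\beta=\{\varpi\in W_k\omega_i\mid f(\varpi)<n_\beta\},\qquad \Sigma_\beta^\circ=\Sigma_\beta\cap X_*(S)_\mQ .
\end{equation}

The complement of the big cell is the union of the Schubert divisors $D_\beta=\overline{Bs_\beta[\nu]}$ with $n_\beta>0$. Each $D_\beta$ is the zero locus of a section $\theta_\beta$ of a line bundle, and $\theta_\beta$ is a highest weight vector of weight $\omega_\beta$ for the simply connected cover of $G$. For $\varpi=w\omega_i$ with $w\in W_k$, the generalized Pl\"ucker coordinate $\theta_{\beta,\varpi}=w\theta_\beta$ is well defined up to a scalar. A root orthogonal to $\varpi$ is also orthogonal to $w\omega_\beta$, so its root group fixes $\theta_{\beta,\varpi}$.

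\begin{prop}\label{div}
The irreducible divisors contained in some $gY_\lambda$ are exactly the $J(k)$-translates of the divisors $\{\theta_{\beta,\varpi}=0\}$ with $\beta\in\Delta$ and $\varpi\in\Sigma^\circ_\beta$.
\end{prop}

\begin{proof}
Write $\lambda=w\lambda^+$ with $w\in W_k$, and $\lambda^+=\sum_jc_j\omega_j$. Then $w^{-1}Y_\lambda$ is the union of the cells $Bu[\nu]$ with $(\lambda^+,u\nu)>(\lambda,\chi)$. The big cell is not among them, since $f(\lambda)\ge0$. For $\beta\in i$ we have $(\lambda^+,s_\beta\nu)=(\lambda^+,\nu)+c_in_\beta$. Hence $wD_\beta\subset Y_\lambda$ if and only if
\[
c_in_\beta>f(\lambda)=\sum\nolimits_jc_jf(w\omega_j).
\]
This forces $c_i>0$ and $w\omega_i\in\Sigma_\beta$. As $c_i>0$, every root orthogonal to $\lambda$ is orthogonal to $w\omega_i$, so $w\omega_i\in X_*(S)_\mQ$. For the converse take $\lambda=\varpi$.
\end{proof}

\begin{prop}\label{simplex}
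Let $\beta\in i$ and $\gamma\in j$ be simple roots.

(a) If $\beta\ne\gamma$, then $(\varpi,\varpi')=(\omega_i,\omega_j)$ for all $\varpi\in\Sigma_\beta$ and $\varpi'\in\Sigma_\gamma$.

(b) If $\Sigma_\beta\ne\emptyset$, then $\Sigma_\beta=\{\varpi_0,\dots,\varpi_m\}$ with $\varpi_0=\omega_i$ and $\varpi_r=\varpi_{r-1}-a_{i_r}$ for certain $i_r\in\Delta_k$. If $m\ge1$, then $i_1=i$, and $i_1,\dots,i_m$ are the successive simple roots of a standard Levi subgroup with adjoint group $\Res_{k_\beta/k}\PGL_{m+1}$. Here $k_\beta$ is the field of definition of $\beta$.
\end{prop}

\begin{proof}
Let $\varpi\in\Sigma_\beta$ and $\varpi'\in\Sigma_\gamma$. Choose $u\in W_k$ such that $u(\varpi+\varpi')$ is dominant, and write
\[
\omega_i-u\varpi=\sum x_la_l,\qquad\omega_j-u\varpi'=\sum y_la_l,\qquad x_l,y_l\in\mZ_{\ge0}.
\]
Put $N_l=-(a_l,\nu)$, so that $N_l\ge\sum_{\alpha\in l}n_\alpha$. Then
\[
0\le f(\varpi+\varpi')=f(\varpi)+f(\varpi')-\sum(x_l+y_l)N_l,
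\]
and therefore
\begin{equation}\label{key}
\sum(x_l+y_l)N_l<n_\beta+n_\gamma .
\end{equation}
Since $|u\varpi|=|\omega_i|$, we have $|\omega_i-u\varpi|^2=x_i|a_i|^2$. In particular $x_i=0$ implies $u\varpi=\omega_i$.

Let $\beta\ne\gamma$. Whether or not $i=j$, (\ref{key}) gives $x_i+y_i=0$ or $x_j+y_j=0$. By symmetry assume the former. Then $(\varpi,\varpi')=(\omega_i,u\varpi')=(\omega_i,\omega_j)$, which is (a).

Now let $\beta=\gamma$ and $\varpi\ne\varpi'$. Then (\ref{key}) gives $x_i+y_i=1$ and $N_i<2n_\beta$. So the roots in $i$ are orthogonal, and $|\varpi-\varpi'|=|a_i|$. Thus $\Sigma_\beta$ is the vertex set of a regular simplex.

If $\varpi\in\Sigma_\beta$ is not dominant, choose $l$ with $(\varpi,a_l)<0$. Then $s_l\varpi=\varpi+ca_l$ with $c\in\mZ_{>0}$, and $f(s_l\varpi)\le f(\varpi)$. Hence $s_l\varpi\in\Sigma_\beta$ and $c|a_l|=|a_i|$. In an irreducible reduced root system the ratio of two root lengths is less than $2$, so $c=1$. Joining $\varpi$ to $s_l\varpi$ makes $\Sigma_\beta$ a tree with root $\omega_i$. No vertex has two successors $\varpi-a_l$ and $\varpi-a_{l'}$, because their squared distance would be at least $2|a_i|^2$. So the tree is a chain.

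The successive edges $a_{i_1},\dots,a_{i_m}$ of a regular simplex form a basis of type $A_m$. The only quasi-split absolutely simple adjoint groups whose $a_l$ form a system of type $A_m$ are $\PGL_{m+1}$ and ${\rm PU}_3$. The latter is excluded because the roots in $i$ are orthogonal.
\end{proof}

We can now construct $\Omega$. Let $\Sigma_\beta\ne\emptyset$, and let $\beta=\beta_1,\dots,\beta_m$ be the chain in $\Delta$ with $\beta_r\in i_r$. The section $\theta_{\beta,\varpi_r}$ has weight $\omega_\beta-\beta_1-\dots-\beta_r$. So these sections span the standard representation $V_\beta$ of the group $H_\beta\cong{\rm SL}_{m+1}$ with simple roots $\beta_1,\dots,\beta_m$. By (a), the group $H_\beta$ acts trivially on $V_\gamma$ for $\gamma\ne\beta$, and the different chains are orthogonal.

The set $\Sigma_\beta$ is stable under $s_l$ for $l\in\Delta_M$. If $l\in\Delta_M$ is not one of the $i_r$, it follows from (b) that $a_l$ is orthogonal to all $\varpi_r$. Hence $M$ acts projectively on $V_\beta$ by block diagonal matrices. The blocks are the level sets of the function $(\,\cdot\,,\chi)$ on $\Sigma_\beta$.

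A block of size $1$ lies in $\Sigma^\circ_\beta$. A block of size $n\ge2$ belongs to a simple factor of $J_{\rm ad}$ which is an inner form of $\Res_{k_\beta/k}\PGL_n$. If this form is non-trivial, then each $\varpi_r$ in the block pairs non-trivially with a root of $M_0$, so the block does not meet $\Sigma_\beta^\circ$. If the form is trivial, the block lies in $\Sigma_\beta^\circ$. In that case the $J(k)$-translates of its sections are, up to scalars, the non-zero vectors of a $k_\beta$-structure on their span.

Let $\Sigma_\beta^\circ$ be non-empty, with blocks of sizes $m_1,\dots,m_c$. Let $\Omega_\beta\subset\mP^{|\Sigma_\beta^\circ|-1}$ be the locus where no non-zero $k_\beta$-rational linear form belonging to a single block vanishes. We put
\begin{equation}\label{Omega}
\Omega=\prod_{\Sigma^\circ_\beta\ne\emptyset}\Omega_\beta,\qquad\text{where}\quad\Omega_\beta\cong\mG_m^{c-1}\times\Omega^{(m_1)}_{k_\beta}\times\dots\times\Omega^{(m_c)}_{k_\beta}.
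\end{equation}
Let $\F'\subset\F$ be the open complement of the divisors of Proposition \ref{div}. The sections $\theta_{\beta,\varpi}$ with $\varpi\in\Sigma^\circ_\beta$ define a morphism $\phi:\F'\to\Omega$. By Proposition \ref{div}, the subset $\F^{ss}$ is big in $\F'$.

\begin{prop}\label{chart}
There is a translate $A$ of the big cell such that $\phi:\F'\cap A\to\Omega$ is isomorphic to a projection $\Omega\times\mA^e\to\Omega$. Moreover $\phi(\F^{ss}\cap A)=\Omega$.
\end{prop}

\begin{proof}
The big cell is the product, in any order, of the root groups of the roots $\alpha$ with $(\alpha,\nu)<0$. Put first the roots that belong to no $H_\beta$; their root groups act trivially on every $V_\beta$. Then put the roots $\beta_1+\dots+\beta_r$, and then the rest. The functions $\theta_{\beta,\varpi_r}/\theta_\beta$ with $r\ge1$ are now, up to scalars, the coordinates of the roots $\beta_1+\dots+\beta_r$.

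The Weyl group of $H_\beta$ permutes the lines of the $\theta_{\beta,\varpi_r}$ transitively. So we can choose $w$ in the product of these Weyl groups such that $w\theta_\beta$ is one of the sections indexed by $\Sigma_\beta^\circ$, whenever this set is non-empty. On $A=wB[\nu]$ the map $\phi$ extends to a coordinate projection onto an affine space containing $\Omega$, and $\F'\cap A$ is the preimage of $\Omega$. This proves the first assertion.

The space $\Omega$ lies in the torus where all homogeneous coordinates are non-zero. The group $T$ acts transitively on this torus, because the $\beta_r$ are linearly independent. Suppose that a geometric fibre $F\cong\mA^e$ of $\F'\cap A\to\Omega$ contains no semi-stable point. Looking at a generic point of $F$, we find that $g^{-1}F\subset Y_\lambda$ for some $g\in J(k)$ and some $\lambda$. Now $g^{-1}F$ lies in a fibre of $\phi$, and $Y_\lambda$ is stable under $T$. Hence $\dim Y_\lambda\ge e+\dim\Omega=\dim\F$, which is impossible.
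\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $U=\F^{ss}\cap A$ is big in $\Omega\times\mA^e$ and surjects onto $\Omega$. Consider
\[
\pi_1(U)\to\pi_1(\F^{ss})\to\pi_1(\Omega).
\]
The first map is surjective by Lemma \ref{conn}, and the composite is bijective by Proposition \ref{purity}(a). So both maps are bijective. Finally, $\mG_m$ and the Drinfeld spaces of positive dimension have non-trivial Kummer coverings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $\chi=0$, so each $\Sigma_\beta$ is either empty or a full $W_k$-orbit. If all $\Sigma_\beta^\circ$ are empty, then $\Omega$ is a point.

Otherwise some $\Sigma_\beta$ is a full orbit. By Proposition \ref{simplex}, the root $\beta$ is then unique, $G=\Res_{k'/k}\PGL_n$, and $\beta$ is an end node in one of the $t$ copies of the diagram, say the $j$-th. Furthermore $\Sigma^\circ_\beta\neq\emptyset$ means that $J\cong G$. For the first node we have
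\[
f(\omega_i)=-\sum\nolimits_lx_n^{[l]},\qquad n_\beta=x_{n-1}^{[j]}-x_n^{[j]}.
\]
So $\Sigma_\beta\ne\emptyset$ is equivalent to the second inequality of the theorem. The last node gives the first inequality. In both cases $\Omega=\Omega_{k'}^{(n)}$, and $\phi$ is the restriction of a projection of flag varieties $\F\to\mP^{n-1}$.

In all cases $\F^{ss}$ is big in $\F'$ and surjects onto $\Omega$. For local $k$ we conclude by Proposition \ref{purity}(b). For finite $k$ we use instead Zariski--Nagata purity and the homotopy sequence of $\phi$, as in \cite{O}.
\end{proof}

\section{The proof of Theorem \ref{T3}}

From now on $k$ is $p$-adic and $\nu$ is minuscule. The letters $K,K'$ denote complete algebraically closed extensions of $C$. Bundles over $K$ are bundles on the Fargues--Fontaine curve attached to $k$ and $K^\flat$, with its point $\infty$. We use the following facts, cf.\ \cite{F}, \cite[\S\S1--3]{CFS}, \cite[Ch.~III]{FS}. Those about $G$-bundles hold for Levi subgroups as well.

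\smallskip
(A) The classification of $G$-bundles is independent of $K$. Let $\sigma$ be a reduction of a $G$-bundle $\E$ to a standard parabolic subgroup with Levi factor $L$, and let $\E_\sigma$ be the induced $L$-bundle. The slope vector $v(\sigma)\in V$ is central in $L$, and $(\omega,v(\sigma))=\deg\omega_*\E_\sigma$ for the $k$-rational characters $\omega$ of $L$.

The Harder--Narasimhan (HN) reduction is the unique $\sigma$ with $\E_\sigma$ semi-stable and $(a_i,v(\sigma))>0$ for all $i\notin\Delta_L$. Call its slope vector $v(\E)$. Then $(\omega_i,v(\sigma))\le(\omega_i,v(\E))$ for all $\sigma$ and all $i\in\Delta_k$. Let $2\rho$ be the sum of the positive roots. The integer $h(\E)=(2\rho,v(\E))$ is the degree of the part of positive slope of the adjoint bundle. It vanishes if and only if $\E$ is semi-stable.

\smallskip
(B) The bundle $\E_b$ comes from a semi-stable $M$-bundle of slope $-\chi$. A point $x\in\F(K)$ defines a modification $\E_x$ of $\E_b$ at $\infty$, and $\F^a$ is the open locus where $\E_x$ is semi-stable. Let $Q$ be a standard parabolic subgroup with Levi factor $L\supset M$. The $Q$-reduction of $\E_b$ induces a reduction $\sigma_L(x)$ of $\E_x$. If $x\in Qw[\nu]$, its Levi bundle is the modification $\E^L_y$ of the $L$-bundle $\E_b^L$ at the image $y\in Lw[\nu]$ of $x$, and
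\begin{equation}\label{deg}
(\omega_i,v(\sigma_L(x)))=(\omega_i,w\nu-\chi)\qquad(i\notin\Delta_L).
\end{equation}
The open orbit $Q[\nu]$ is a locally trivial fibration over $\F_L=L[\nu]$. Its fibres $A_y$ are affine spaces of dimension $-(2\rho-2\rho_L,\nu)$.

\smallskip
(C) A $K'$-point $z$ of a diamond over $K$ has a smallest complete algebraically closed field of definition $K(z)\subset K'$. One finds it by lifting $z$ to a quasi-pro-\'etale perfectoid cover. We put $d_K(z)=d(K(z)/K)$, which is unaffected by tilting.

The space of sections of a vector bundle with positive slopes and degree $n$ is a locally profinite torsor over an iterated extension of $n$ affine lines. So the maximum of $d_K$ on it is $n$. The group $\Aut(\E)$ is built from a locally profinite group and from the spaces of sections of the positive HN pieces of the adjoint bundle \cite[Prop.~III.5.1]{FS}. So the maximum of $d_K$ on $\Aut(\E)$ is $h(\E)$.

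\begin{lemma}\label{red}
Let $\E$ be a bundle over $K$ under a standard Levi subgroup $L$. Let $\sigma$ be a reduction of $\E_{K'}$ to a maximal standard parabolic subgroup of $L$, with $\E_\sigma$ semi-stable. If $m=-(2\rho_L,v(\sigma))$ is non-negative, then $d_K(\sigma)\le m$.
\end{lemma}

\begin{proof}
If $m=0$, the adjoint bundle is semi-stable of slope $0$, hence trivial. The reduction corresponds to a subbundle of degree $0$, which is constant. So $\sigma$ is defined over $K$.

Let $m>0$, and fix a prime $\ell\ne p$. By \cite[Theorem V.3.7]{FS}, the reductions of $\E$ with Levi bundle geometrically isomorphic to $\E_\sigma$ form a partially proper locally spatial diamond $R$ over $K$, which is cohomologically smooth of dimension $m$. Put $K_1=K(\sigma)$. By duality, $H^n_c(R_{K_1},\mathcal G)=0$ for $n>2m$ and every $\mF_\ell$-sheaf $\mathcal G$. Let $Z$ be the canonical compactification of ${\rm Spa}\,K_1$ over $K$. The map $Z\to R$ is proper and quasi-pro-\'etale, so its direct image functor is exact \cite[\S\S18, 21]{S}. Hence the same vanishing holds on $Z_{K_1}$ and on its open subspaces.

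Let $r\le d(K_1/K)$ be finite. Choose $t_1,\dots,t_r\in K_1^\times$ with $|\sum c_at^a|=\max|c_at^a|$ for all polynomials over $K$. They define a proper map $t:Z\to\mA^r_K$, which sends the rank one point to a monomial point $\eta$. The stalk of $Rt_*\mF_\ell$ at $\eta$ is concentrated in degree $0$, and it is the module of continuous $\mF_\ell$-valued functions on the Galois group of $\mathcal H(\eta)$. The invariants under wild inertia form a direct summand, since wild inertia is pro-$p$.

The open polydisc $D=\{|T_j-t_j|<|t_j|\}\subset\mA^r_{K_1}$ lies above $\eta$. Every $g\in\mathcal H(\eta)^\times$ satisfies $|g/g(t)-1|<1$ on $D$. By Hensel's lemma, all tame extensions of $\mathcal H(\eta)$ therefore split over $D$. So the above summand becomes constant on $D$, and $H_c^{2r}(t^{-1}D,\mF_\ell)$ contains $H^{2r}_c(D,\mF_\ell)\ne0$. Thus $r\le m$.
\end{proof}

For a reduction $\sigma$ of a $G$-bundle $\E$, let $\sigma^+$ be its refinement by the HN reduction of $\E_\sigma$, and put $h(\sigma)=h(\E_\sigma)$. Starting from any $\sigma_0$, we define a sequence of reductions. If $\sigma_n^+$ is the HN reduction of $\E$, we stop. Otherwise there is an $i$ outside the Levi subgroup of $\sigma_n^+$ with $(a_i,v(\sigma_n^+))\le0$. We add $i$ to this Levi subgroup, call the result $L_{n+1}$, and let $\sigma_{n+1}$ be the induced coarser reduction. Put
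\[
e_n=(2\rho,v(\sigma_n^+))\in\mZ,\qquad m_n=-(2\rho_{L_{n+1}},v(\sigma_n^+))\ge0 .
\]
The vectors $v(\sigma_n^+)$ and $v(\sigma_{n+1}^+)$ have the same projection to the centre of $L_{n+1}$. Hence
\begin{equation}\label{step}
e_{n+1}-e_n=h(\sigma_{n+1})+m_n .
\end{equation}
We have $e_n\le h(\E)$. If $e_{n+1}=e_n$, then $\sigma_{n+1}^+=\sigma_{n+1}$ has a larger Levi subgroup than $\sigma_n^+$. So the sequence stops, say at $n=N$, and $e_N=h(\E)$.

\begin{prop}\label{count}
(a) For $y\in\F_M$ we have $\codim y\ge h(\E^M_y)$.

(b) Let $L\supset M$, $y\in\F_L(K)$ and $x\in A_y(K')$, and put $\sigma_0=\sigma_L(x)$. Then $\dim A_y-d_K(x)\ge\sum_{n\ge1}h(\sigma_n)$.
\end{prop}

\begin{proof}
(b) Choose a bundle $\E$ over $K$ and an isomorphism $\iota:\E_x\cong\E_{K'}$. By (C), after enlarging $K'$ we can arrange that
\[
d_K(x,\iota)=d_K(x)+h(\E).
\]
We view the $\sigma_n$ as reductions of $\E_{K'}$. Note that $\sigma_n$ and $\sigma_n^+$ have the same field of definition. Lemma \ref{red}, applied to $\E_{\sigma_{n+1}}$ over $K(\sigma_{n+1})$, gives $d_K(\sigma_n)-d_K(\sigma_{n+1})\le m_n$. Also $d_K(\sigma_N)=0$. Summing and using (\ref{step}), we obtain
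\begin{equation}\label{one}
d_K(\sigma_0)\le h(\E)-e_0-\sum\nolimits_{n\ge1}h(\sigma_n).
\end{equation}

Next we recover $(x,\iota)$ from $\sigma_0$. First adjoin the isomorphism $\E^L_y\cong\E_{\sigma_0}$ induced by $\iota$. By (C) this increases $d$ by at most $h(\sigma_0)$. The inverse modification, from $\E$ to $\E_b$, lies in the $Q$-orbit of type $-\nu$ relative to $\sigma_0$. As $-\nu$ is dominant, this orbit maps isomorphically to the corresponding flag variety of $L$. So the inverse modification is determined by its Levi part, and it is already defined.

It remains to identify the resulting $Q$-bundle with that of $\E_b$, lifting a given isomorphism of Levi bundles. The bundle of unipotent radicals of the latter has positive slopes and degree $-(2\rho-2\rho_L,\chi)$. So the lifts form a trivial torsor under its space of sections, and
\begin{equation}\label{two}
d_K(x)+h(\E)\le d_K(\sigma_0)+h(\sigma_0)-(2\rho-2\rho_L,\chi).
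\end{equation}
By (\ref{deg}) we have $e_0=h(\sigma_0)+(2\rho-2\rho_L,\nu-\chi)$. Adding (\ref{one}) and (\ref{two}) gives (b).

(a) Choose in the same way $\iota:\E_y^M\cong\E_{K'}$, with $\E$ an $M$-bundle over $C$ and $d_C(y,\iota)=d_C(y)+h(\E)$. The inverse modification is a point $y'$ of a flag variety of dimension $\dim\F_M$. Since $\Aut(\E^M_b)$ is locally profinite, $(y,\iota)$ is defined over $C(y')$. Hence $d_C(y)+h(\E)\le\dim\F_M$.
\end{proof}

A bundle under $\Res_{k'/k}\PGL_m$ is given by a vector bundle $\V$ of rank $m$ on the curve for $k'$, up to twist. Put $\kappa=\deg\V$. For the reduction given by a subbundle $\V_j$ of rank $j$, we have $(\omega_j,v)=\deg\V_j-j\kappa/m$.

\begin{lemma}\label{hone}
Let $\E$ be a bundle with $h(\E)=1$ under a quasi-split $k$-simple adjoint group. Then the group is $\Res_{k'/k}\PGL_m$, the HN reduction is given by a single subbundle $\V_j$, and $(\omega_j,v(\E))=1/m$. In particular $j\kappa\equiv-1\pmod m$.
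\end{lemma}

\begin{proof}
Replacing $k$ by $k'$, we may assume that the group is absolutely simple, say of absolute rank $n$. The positive part of the adjoint bundle has degree $1$, so it has only one slope. Hence the HN parabolic subgroup is maximal. Let it correspond to $i$, with Levi factor $L$, and let $\beta\in i$. Then $2\rho-2\rho_L=r\omega_i$ with $r=2-(2\rho_L,\beta^\vee)\ge2$, and $(\omega_i,v(\E))=1/r$. So $r$ divides the order $e$ of $\omega_i$ modulo the root lattice.

Suppose the group is split. In an irreducible root system of rank $s$, every simple root has coefficient at least $s$ in $2\rho$. Applying this to the components of $L$ gives $r\ge n+1$. But $e\le n$ outside type $A_n$. So the group is $\PGL_{n+1}$, and $r=n+1$.

If the group is not split, then $e\le2$, because the class of $\omega_i$ is Galois invariant. So $r=2$, and no simple root of $L$ is adjacent to $\beta$. This leaves only ${\rm PU}_3$, where $e=1$, a contradiction.
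\end{proof}

Let $I\subset\Delta_k$ be a non-empty connected subset whose set of neighbours $\partial I$ does not meet $\Delta_M$. The standard Levi subgroup $L^I$ with simple roots $\Delta_k\setminus\partial I$ contains $M$. Its adjoint group has a simple factor $G_I$ with simple roots $I$. We obtain elements $b_I,\nu_I$, a flag variety $\F_I$, and the locus $\F_I^a$ where the modified $G_I$-bundle is semi-stable. Let $q_I$ be the projection to $\F_I$ from the open orbit of the standard parabolic subgroup of $L^I$.

For $j\in I$ let $\omega_j^I$ be the corresponding fundamental weight of $G_I$. We have
\[
\omega_j=\omega_j^I+\sum_{l\in\partial I}c_{jl}\omega_l\quad\text{with }c_{jl}=-(\omega_j^I,a_l^\vee)>0,\qquad\text{and we put}\quad\epsilon_j=\sum_{l\in\partial I}c_{jl}\delta_l .
\]

\begin{defn}\label{exc}
The set $I$ is \emph{exceptional} if the following conditions hold:

(1) $G_I=\Res_{k'/k}\PGL_m$ and $\nu_I\ne0$;

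(2) the degree $\kappa\in\mZ/m$ of the modifications of $\E_{b_I}$ of type $\nu_I$ is a unit;

(3) $\epsilon_j<1/m$, where $j\in I=\{1,\dots,m-1\}$ is determined by $j\kappa\equiv-1$.
\end{defn}

\begin{prop}\label{adm}
(a) Let $L\supset M$ and $y\in\F_L(K)$. If $\E^L_y$ is semi-stable, then the generic points of $A_y$ are admissible. Moreover $\F^\gen\subset\F^a$.

(b) If $I$ is exceptional, then $q_I$ is defined on $\F^a$ and maps it to $\F_I^a$.

(c) Let $x\notin\F^a$ be a point of the big cell with $\codim x\le1$. Then $q_I(x)\notin\F^a_I$ for some exceptional $I$.

(d) If the union of two exceptional sets is connected, then one of them contains the other.
\end{prop}

\begin{proof}
Call a reduction \emph{destabilizing} if $(\omega_i,v(\sigma))>0$ for some $i$ outside its Levi subgroup. For $x$ in the open orbit, $\sigma_0=\sigma_L(x)$ is not destabilizing, by (\ref{deg}) and (\ref{delta}). If $\sigma_n^+$ is not destabilizing, then neither is $\sigma_{n+1}$. So if $\E_x$ is unstable, there is a first $n$ for which $\sigma_n^+$ is destabilizing, and then $h(\sigma_n)\ge1$. Assertion (a) now follows from Proposition \ref{count}, with $L=M$ for the last statement.

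(b) As $m\omega_j^I$ lies in the root lattice, we have $c_{jl}\ge1/m$. So condition (3) gives
\begin{equation}\label{small}
\delta_l<1\qquad\text{for }l\in\partial I.
\end{equation}
If $x$ lies in the orbit of $w[\nu]$ and this is not the open orbit, then $(\omega_l,w\nu-\nu)\ge1$ for some $l\in\partial I$. By (\ref{deg}) and (\ref{small}), the bundle $\E_x$ is then unstable.

Now let $x$ lie in the open orbit, and suppose that the vector bundle $\V$ given by $q_I(x)$ is unstable. Triangulate the region between its HN polygon and the chord from $(0,0)$ to $(m,\kappa)$ into lattice triangles of area $1/2$. The chord is primitive, so it is an edge of one of them. The third vertex $(j',y)$ satisfies $my-j'\kappa=1$ and $0<j'<m$, so $j'=j$. Hence $(\omega_j^I,v(\V))\ge1/m$. For $\sigma=\sigma_{L^I}(x)^+$ we get $(\omega_j,v(\sigma))\ge1/m-\epsilon_j>0$. By (A), the bundle $\E_x$ is unstable.

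(c) Take $L=M$. Proposition \ref{count} gives $\sum_{n\ge0}h(\sigma_n)\le\codim x\le1$. So for the index $n$ found above we have $h(\sigma_n)=1$, and $h$ vanishes on the earlier terms. Hence $\sigma_n=\sigma_{L'}(x)$ for some $L'\supset M$. The bundle $\E_{\sigma_n}$ is unstable in exactly one simple factor $G_I$, and Lemma \ref{hone} applies to this factor. The reduction $\sigma_n^+$ refines $\sigma_n$ only at the node $j$, and $(\omega_j,v(\sigma_n^+))=1/m-\epsilon_j$. This number must be positive. Finally $\nu_I\ne0$, since otherwise every point of the big cell would have such a destabilizing reduction, contrary to (a).

(d) Let $I$ be exceptional. We claim that $\delta_t>\delta_l$ for all $t\in I\setminus\Delta_M$ and $l\in\partial I$. For generic $x$ the bundle $\V$ is stable, by (a), (b) and condition (2). The reduction $\sigma_M(x)$ gives a subbundle $\V_t$ with $\deg\V_t-t\kappa/m=\epsilon_t-\delta_t$. So $u=m(\delta_t-\epsilon_t)$ is a positive integer congruent to $t\kappa$ modulo $m$. Then $t+uj\equiv0\pmod m$, so $\omega_t^I+u\omega_j^I$ lies in the root lattice. Thus $c_{tl}+uc_{jl}$ is a positive integer, and
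\[
\delta_t=\epsilon_t+u/m>\epsilon_t+u\epsilon_j\ge(c_{tl}+uc_{jl})\delta_l\ge\delta_l .
\]
If $I\cup I'$ is connected and neither set contains the other, there are $t\in I\cap\partial I'$ and $l\in I'\cap\partial I$. The claim gives $\delta_t>\delta_l>\delta_t$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $I_1,\dots,I_s$ be the maximal exceptional sets. By Proposition \ref{adm}(d) they are disjoint and not adjacent. Put $Z=\prod_r\F^a_{I_r}$. Let $H$ be the inner form of $\prod_rG_{I_r}$ given by the semi-stable modified bundle. By condition (2), it is a product of groups $D^\times/k'^\times$ with $D$ a central division algebra over $k'$. So $H$ is anisotropic. Twisting by this bundle identifies $Z$ with the admissible locus $\F^a_H$ of a local Shimura datum for $H$. By Proposition \ref{adm}(b) we have a morphism $\F^a\to Z$.

Let $L$ be the standard Levi subgroup with $\Delta_L=\bigcup I_r$, and let $Q$ be its standard parabolic subgroup. Let $X$ be the preimage of $Z\subset\F_L$ in $Q[\nu]$. Then $X\to Z$ is a locally trivial fibration in affine spaces. We claim that $U=X\cap\F^a$ is big in $X$ and surjects onto $Z$.

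Suppose first that $x\in X$ is generic in its fibre. Let $L^+$ be generated by $L$ and $M$. The simple factors of its adjoint group are the $G_{I_r}$ and some simple factors of $M_{\rm ad}$. The image $y\in\F_{L^+}$ of $x$ is admissible in the former factors and generic in the latter. By Proposition \ref{count}(a), the bundle $\E_y^{L^+}$ is semi-stable. So $x\in\F^a$ by Proposition \ref{adm}(a). This also proves surjectivity.

Any other $x\in X$ of codimension $\le1$ has generic image in $Z$. Then $x$ lies in the big cell. Every exceptional $I$ is contained in some $I_r$, so $q_I(x)$ is generic in $\F_I$. It is therefore the image of a generic point of $\F$, and it lies in $\F_I^a$ by Proposition \ref{adm}(a) and (b). By Proposition \ref{adm}(c) we get $x\in\F^a$. This proves the claim.

Now $\pi_1(U)\to\pi_1(\F^a)$ is surjective by Lemma \ref{conn}, and $\pi_1(U)\to\pi_1(Z)$ is bijective by Proposition \ref{purity}(a). Hence $\pi_1(\F^a)\cong\pi_1(Z)$.

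Suppose that $H\ne\{1\}$, so that $\dim Z>0$. The trivializations of the modified $H$-bundle form a torsor on $Z$ under the profinite group $H(k)$. This gives a homomorphism $\pi_1(Z)\to H(k)$. If its image were finite, the torsor would be trivial near a $C$-point of $Z$. It would then be trivial along some non-constant map $\mathbb T=\{|T|=1\}\to Z$. Over $\mathbb T$ the modification would be a meromorphic isomorphism between two constant bundles, given at $\infty$ by a matrix with entries in $H^0(\mathbb T,\mathbb B^+_{\rm dR})[1/\xi]$. Here $\xi$ is a uniformizer of $B^+_{\rm dR}(C)$.

But $H^0(\mathbb T,\mathbb B^+_{\rm dR})=B^+_{\rm dR}(C)$. Indeed, after adjoining the $p$-power roots of $T$, a section is a series $\sum_{a\in\mZ[1/p]}c_a[T^\flat]^a$ with $c_a\in B^+_{\rm dR}(C)$. A generator of the Galois group multiplies $c_a$ by $[\varepsilon]^a$, which differs from $1$ for $a\ne0$. So the matrix is constant, and hence so is $\mathbb T\to Z$. This contradiction shows that $\pi_1(Z)$ is infinite.

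For (i), suppose that the original group is quasi-split, so that $\E_x$ is trivial for generic $x$. Let $I$ be exceptional. The trivial bundle lifts to the simply connected cover, so (\ref{deg}) shows that $\delta_l\in\mZ$ for $l\in\partial I$. By (\ref{small}) these numbers vanish. Thus $\sigma_{L^I}(x)$ has slope $0$. It is therefore constant, and its Levi bundle is trivial. Hence $\kappa=0$, contrary to condition (2). So $H=\{1\}$.

For (ii) we have $M=G$. The sets $I$ to be considered are the connected components of $\Delta_k$, and condition (3) holds trivially. The anisotropic simple adjoint groups over $k$ are exactly the groups $D^\times/k'^\times$. So conditions (1) and (2) say that the corresponding factor of the original group is anisotropic and that $\nu$ is non-trivial on it.
\end{proof}

Three examples show how these results differ from the case of a finite field.

\begin{eg}
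(1) Let $G={\rm GL}_n$ and $\nu=(0,c,\dots,c)$. Let $b$ have $r$ distinct integral slopes in $[0,c)$, with multiplicities $n_1,\dots,n_r$ and total sum $(n-1)c$. For the first simple root $\beta$, the set $\Sigma^\circ_\beta$ is the whole orbit, and the other sets $\Sigma_\gamma$ are empty. So $\pi_1(\F^{ss})=\pi_1(\mG_m^{r-1}\times\prod_j\Omega_k^{(n_j)})$.

(2) Let $\nu=(1,1,0,0,0)$, let $b$ be basic, and let $G=D^\times$, where the division algebra $D$ of index $5$ is chosen so that $J={\rm GL}_5$. Then $\F^{ss}$ is simply connected by Theorem \ref{T1}, while $\pi_1(\F^a)$ is infinite by Theorem \ref{T3}.

(3) In terms of the quasi-split form $\PGL_6$, let $\nu=(-1,0,0,0,0,0)$ and $\chi=(0,0,\frac14,\frac14,\frac14,\frac14)$. The semi-stable modification is $\mathcal O(-1/3)^{2}$. So the original group is $\PGL_2(D)$ with $D$ of index $3$, which is isotropic. Here $\delta_2=1/3$. The only exceptional set is $I=\{1\}$, with $m=2$ and $\epsilon_1=1/6$. Hence $\pi_1(\F^a)=\pi_1(\Omega_k^{(2)})$. Thus Theorem \ref{T3}(ii) fails for non-basic $b$.
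\end{eg}

\end{document}
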